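\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\pde}{\mathcal P^d_{q,e}}
\newcommand{\ta}{^{\otimes a}}
\newcommand{\tb}{^{\otimes b}}
\newcommand{\td}{^{\otimes d}}
\newcommand{\te}{^{\otimes e}}
\newcommand{\tr}{^{\otimes r}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Composition of quantum polynomial functors from tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
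We give a short proof of the theorem of Buciumas and Ko that quantum polynomial functors on $e$-Hecke pairs can be composed, over any field and for any nonzero $q$. The proof treats an $R$-matrix, with its flip removed, as a tensor of morphisms to which functors can be applied. We also obtain their braiding and representability theorems, the latter under a weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Buciumas and Ko \cite{BK} defined categories $\pde$ of quantum polynomial functors which enlarge the quantization, due to Hong and Yacobi \cite{HY}, of the strict polynomial functors of Friedlander and Suslin \cite{FS}. Their main theorem \cite[Theorem 5.2]{BK} supplies an operation that was missing from \cite{HY}: two functors $G\in\pde$ and $F\in\cP^r_{q,de}$ have a composition $F\circ G\in\cP^{rd}_{q,e}$. The aim of this note is to prove that theorem by a direct argument.

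It helps to look at the classical case first. A strict polynomial functor $G$ of degree $d$ assigns a map $G(V)\to G(W)$ to each $S_d$-linear map $V\td\to W\td$. An $S_{rd}$-linear map $f:V^{\otimes rd}\to W^{\otimes rd}$ is a sum of $r$-fold tensor products of such maps. Applying $G$ to every factor gives $G\tr(f):G(V)\tr\to G(W)\tr$, and one puts
\[(F\circ G)(f)=F(G\tr(f)).\]
In the quantum setting, symmetric groups give way to braid groups acting by $R$-matrices. The map $G\tr(f)$ is still defined. The difficulty is to show that it intertwines the $R$-matrices of $G(V)$ and $G(W)$, so that $F$ can be applied to it.

The proof in \cite{BK} works on the dual side. Functors are rewritten as coactions of quantum Hom-space algebras. Two families of homomorphisms $\psi_V$ and $\psi^G_{W,V}$ between these algebras are defined on generators and checked against the RTT relations, the coproducts and the counits. The coaction axioms for $F\circ G$ are then verified by diagram chases (see \cite[3.4--3.8, 5.1, 5.2]{BK}). The related fact that the $R$-matrices give a braiding on functors is derived in \cite[Section 4]{BK} from the same homomorphisms. In \cite[Section 5]{HY} it is derived from the existence of a projective generator, which \cite{BK} leaves open for $e>1$ at roots of unity.

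We replace these arguments by one identity. Let $\tau$ be the flip and let $G,H$ have degrees $a,b$. The operator $\tau R_{V\ta,V\tb}$ is a sum of tensor products of morphisms in the domains of $G$ and $H$. Applying $G$ to the first factors and $H$ to the second gives
\[(G\boxtimes H)(\tau R_{V\ta,V\tb})=\tau R_{G(V),H(V)}.\]
The required intertwining relation is then the image, under $G\boxtimes G$, of the statement that $f$ commutes with a braid.

The proof of the composition theorem consists of Proposition \ref{prop:value}, Lemma \ref{lem:natural} and Theorem \ref{thm:composition}. Its only outside input is the standard braiding on comodules over quantum matrices, which is already needed to define $\pde$. The definitions are those of \cite{HY,BK}. We claim no novelty for the formula $F(G\tr(f))$: it is classical, and to our recollection a formula of this kind also appears in \cite{BK2}, where functors of types A and B are composed. Our contribution is the short justification of the formula.

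The note is arranged as follows. Sections \ref{sec:prelim} and \ref{sec:def} fix notation and put a comodule structure on $G(V)$. In Section \ref{sec:braiding} we prove the identity above and deduce the braiding theorem \cite[Theorem 4.4]{BK}. In Section \ref{sec:composition} we prove the main theorem and check that the resulting composition is the one in \cite{BK}. Section \ref{sec:rep}, which is independent of the two before it, proves the representability results \cite[6.13--6.16]{BK} by a condensed form of the weight space argument used there.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an arbitrary field and $q\in k^\times$ is arbitrary. We write $\cV$ for the category of finite dimensional $k$-vector spaces, and $\tau$ for any flip $x\otimes y\mapsto y\otimes x$. Modules and comodules are finite dimensional, and degrees are non-negative integers.

\subsection{Yang-Baxter spaces}

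A \emph{Yang-Baxter space} is an object $V\in\cV$ with an automorphism $R_V$ of $V\otimes V$ such that the operators $T_i=1^{\otimes (i-1)}\otimes R_V\otimes 1^{\otimes (d-i-1)}$ define an action of the braid group $\cB_d$ on $V\td$ for each $d$. For two such spaces put
\[S(V,W;d):=\Hom_{\cB_d}(V\td,W\td),\]
the space of linear maps commuting with every $T_i$. We have
\begin{equation}\label{eq:split}
S(V,W;a+b)\subseteq S(V,W;a)\otimes S(V,W;b).
\end{equation}
Indeed, commuting with the $T_i$ for $i<a$ cuts out $S(V,W;a)\otimes\Hom(V\tb,W\tb)$, commuting with those for $i>a$ cuts out $\Hom(V\ta,W\ta)\otimes S(V,W;b)$, and the right side of \eqref{eq:split} is the intersection of these two spaces.

\subsection{Quantum matrices and $e$-Hecke pairs}

The standard Yang-Baxter space $V_n$ has basis $v_1,\dots,v_n$ and $R$-matrix
\begin{equation}\label{eq:Rn}
R_n(v_i\otimes v_j)=\begin{cases}
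v_j\otimes v_i & i<j,\\
q\,v_i\otimes v_i & i=j,\\
v_j\otimes v_i+(q-q^{-1})\,v_i\otimes v_j & i>j.
\end{cases}
\end{equation}
The bialgebra $A=A_q(n,n)$ has generators $x_{ij}$ for $1\le i,j\le n$, and relations saying that $R_n$ commutes with the matrix $(x_{ik}x_{jl})_{(i,j),(k,l)}$. Its coproduct is $x_{ij}\mapsto\sum_l x_{il}\otimes x_{lj}$, and it coacts on $V_n$ by $v_i\mapsto\sum_j v_j\otimes x_{ji}$. It is graded as an algebra, and each component $A_e$ is a finite dimensional subcoalgebra.

\begin{defn}[\cite{BK}]
An \emph{$e$-Hecke pair} consists of an integer $n\ge1$ and a right comodule $M$ over $A_q(n,n)_e$. We also call $M$ an $A$-comodule of degree $e$.
\end{defn}

Giving such a coaction $x\mapsto\sum x_{(0)}\otimes x_{(1)}$ is the same as giving an algebra homomorphism
\[\rho_M:A_e^*\to\End(M),\qquad \rho_M(s)x=\sum s(x_{(1)})\,x_{(0)}.\]
If $M,N$ have degrees $u,v$, then $M\otimes N$ has degree $u+v$. We use the following textbook fact; see \cite[\S\S VIII.5--6]{Kassel} or \cite[Chapter 7]{LR}.

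\begin{prop}\label{prop:cqt}
There is a bilinear form $\cR$ on $A$ such that the maps
\[R_{M,N}:M\otimes N\to N\otimes M,\qquad x\otimes y\mapsto\sum\cR(x_{(1)},y_{(1)})\,y_{(0)}\otimes x_{(0)}\]
form a braiding on the monoidal category of $A$-comodules, with $R_{V_n,V_n}=R_n$.
\end{prop}

In particular every $e$-Hecke pair $V$ is a Yang-Baxter space with $R_V=R_{V,V}$, and the $T_i$ are comodule endomorphisms of $V\td$. The restriction of $\cR$ to $A_u\times A_v$ is an element $\cR_{u,v}\in A_u^*\otimes A_v^*$. For $M,N$ of degrees $u,v$, the formula for the braiding reads
\begin{equation}\label{eq:R}
\tau R_{M,N}=(\rho_M\otimes\rho_N)(\cR_{u,v}).
\end{equation}
The hexagon axioms express $R_{V\ta,V\tb}$ as a word in the $T_i$ which depends only on $a$ and $b$. So for any $e$-Hecke pairs $V,W$, whose values of $n$ may differ,
\begin{equation}\label{eq:cable}
R_{W\ta,W\tb}\circ f=f\circ R_{V\ta,V\tb}\qquad\text{for all }f\in S(V,W;a+b).
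\end{equation}

\section{Quantum polynomial functors}\label{sec:def}

\subsection{Definition}

Let $\Gamma^d_{q,e}\cV$ be the category whose objects are the $e$-Hecke pairs, for all $n$, and whose space of morphisms from $V$ to $W$ is $S(V,W;d)$.

\begin{defn}[\cite{BK}]
The category $\pde$ consists of the linear functors $\Gamma^d_{q,e}\cV\to\cV$ and their natural transformations. We put $\cP_{q,e}=\bigoplus_d\pde$.
\end{defn}

\subsection{Tensor products}

For $G\in\cP^a_{q,e}$ and $H\in\cP^b_{q,e}$, define linear maps
\[G\boxtimes H:S(V,W;a)\otimes S(V,W;b)\to\Hom\big(G(V)\otimes H(V),\,G(W)\otimes H(W)\big)\]
by $g\otimes h\mapsto G(g)\otimes H(h)$. They preserve composition and identities because $G$ and $H$ do. Restricting them along \eqref{eq:split} defines the functor $G\otimes H\in\cP^{a+b}_{q,e}$. The formula on pure tensors shows that this product is associative, and that a tensor product of natural transformations is natural. Thus $\cP_{q,e}$ is monoidal, and its unit is the constant functor $k\in\cP^0_{q,e}$.

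\subsection{Values of a functor}

\begin{prop}\label{prop:value}
Let $G\in\pde$ and let $V$ be an $e$-Hecke pair. Then $\rho_{V\td}$ takes values in $S(V,V;d)$, and
\begin{equation}\label{eq:value}
\rho_{G(V)}:=G\circ\rho_{V\td}:A_{de}^*\to S(V,V;d)\to\End(G(V))
\end{equation}
makes $G(V)$ a $de$-Hecke pair.
\end{prop}

\begin{proof}
The $T_i$ are comodule maps, so they commute with the action of $A_{de}^*$ on $V\td$. Both arrows in \eqref{eq:value} are algebra homomorphisms.
\end{proof}

\section{The braiding on $\cP_{q,e}$}\label{sec:braiding}

The following lemma is the main step. Its proof uses $G\boxtimes H$ on the whole of the larger space in \eqref{eq:split}.

\begin{lem}\label{lem:natural}
For $G\in\cP^a_{q,e}$ and $H\in\cP^b_{q,e}$, the maps $R_{G(V),H(V)}$ form a natural transformation $R_{G,H}:G\otimes H\to H\otimes G$.
\end{lem}

\begin{proof}
By \eqref{eq:R} we have $\tau R_{V\ta,V\tb}=(\rho_{V\ta}\otimes\rho_{V\tb})(\cR_{ae,be})$. By Proposition \ref{prop:value} this operator lies in $S(V,V;a)\otimes S(V,V;b)$, and
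\begin{equation}\label{eq:key}
(G\boxtimes H)(\tau R_{V\ta,V\tb})=(\rho_{G(V)}\otimes\rho_{H(V)})(\cR_{ae,be})=\tau R_{G(V),H(V)}.
\end{equation}
Now let $f\in S(V,W;a+b)$, and rewrite \eqref{eq:cable} as
\begin{equation}\label{eq:flipped}
(\tau R_{W\ta,W\tb})\circ f=(\tau f\tau)\circ(\tau R_{V\ta,V\tb}).
\end{equation}
On the right, $f$ is regarded through \eqref{eq:split} as an element $\sum_j h_j\otimes g_j$ of $S(V,W;b)\otimes S(V,W;a)$. Hence $\tau f\tau=\sum_j g_j\otimes h_j$, which $G\boxtimes H$ sends to $\tau\circ(H\otimes G)(f)\circ\tau$. We can therefore apply $G\boxtimes H$ to all four factors in \eqref{eq:flipped}. Using \eqref{eq:key} for $V$ and for $W$, we get
\[\tau R_{G(W),H(W)}\circ(G\otimes H)(f)=\tau\circ(H\otimes G)(f)\circ R_{G(V),H(V)}.\]
Cancelling $\tau$ gives the claim.
\end{proof}

The lemma is all that Section \ref{sec:composition} needs. It also gives \cite[Theorem 4.4]{BK}.

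\begin{thm}\label{thm:braiding}
The transformations $R_{G,H}$ form a braiding on $\cP_{q,e}$.
\end{thm}

\begin{proof}
Fix an $e$-Hecke pair $V$. By \eqref{eq:value}, the component at $V$ of a natural transformation is a comodule map. Let $\delta:A_{ae+be}^*\to A_{ae}^*\otimes A_{be}^*$ be the transpose of multiplication, so that $\rho_{M\otimes N}=(\rho_M\otimes\rho_N)\circ\delta$ for comodules of degrees $ae,be$. Then
\[\rho_{(G\otimes H)(V)}=(G\boxtimes H)\circ(\rho_{V\ta}\otimes\rho_{V\tb})\circ\delta=\rho_{G(V)\otimes H(V)}.\]
So evaluation at $V$ is a monoidal functor to $A$-comodules which sends $R_{G,H}$ to $R_{G(V),H(V)}$. Invertibility, naturality in $G$ and $H$, and the hexagon and unit axioms can all be tested at each $V$. There they hold by Proposition \ref{prop:cqt}.
\end{proof}

\section{Composition}\label{sec:composition}

\begin{thm}\label{thm:composition}
Let $G\in\pde$ and $F\in\cP^r_{q,de}$. The formulas
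\[(F\circ G)(V)=F(G(V)),\qquad (F\circ G)(f)=F(G\tr(f))\]
define a quantum polynomial functor $F\circ G\in\cP^{rd}_{q,e}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:value}, each $G(V)$ is a $de$-Hecke pair. By Lemma \ref{lem:natural},
\[1^{\otimes(i-1)}\otimes R_{G,G}\otimes1^{\otimes(r-i-1)}\qquad(1\le i<r)\]
is a natural endomorphism of the functor $G\tr\in\cP^{rd}_{q,e}$. Its component at $V$ is the operator $T_i$ on $G(V)\tr$. Naturality therefore says that
\begin{equation}\label{eq:lift}
G\tr(f)\in S(G(V),G(W);r)\qquad\text{for all }f\in S(V,W;rd).
\end{equation}
Since $G\tr$ is linear and preserves composition and identities, the assignments $V\mapsto G(V)$ and $f\mapsto G\tr(f)$ form a linear functor $\Gamma^{rd}_{q,e}\cV\to\Gamma^r_{q,de}\cV$. Its composite with $F$ is $F\circ G$.
\end{proof}

\begin{rem}\label{rem:compare}
We check that this is the composition of \cite[Theorem 5.2]{BK}. The Hom-space algebra $A_q(W,V)$ used there is the tensor algebra on $\Hom(V,W)^*$ modulo the equations that cut out $S(V,W;2)$. Its degree $d$ part is thus $S(V,W;d)^*$, and its product is the transpose of \eqref{eq:split}. A functor $G$ is recorded by the maps $G''_{V,W}:G(V)\to G(W)\otimes S(V,W;d)^*$ whose contraction with $f$ is $G(f)$. The two coaction axioms say that $G$ preserves composition and identities.

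In \cite{BK} the coaction on $G(V)$ is $(1\otimes\psi_V)G''_{V,V}$, where $\psi_V:A_q(V,V)\to A$ sends each monomial of degree $d$ to the corresponding matrix coefficient of $V\td$. So in degree $d$ the map $\psi_V$ is the transpose of $\rho_{V\td}$, and this coaction agrees with \eqref{eq:value}.

Next, transposing the maps \eqref{eq:lift} for all $r$ gives a linear map
\[\psi:A_q(G(W),G(V))\to A_q(W,V).\]
It is an algebra homomorphism because $G^{\otimes(r+s)}=G\tr\otimes G^{\otimes s}$ and $G^{\otimes 0}=k$. It sends the generator $x_{ji}$ to the matrix coefficient $f\mapsto G(f)_{ji}$, which is the rule defining $\psi^G_{W,V}$ in \cite[Lemma 3.7]{BK}. Hence that homomorphism exists and equals $\psi$. Finally, \cite{BK} sets $(F\circ G)''_{V,W}=(1\otimes\psi)F''_{G(V),G(W)}$, and the contraction of this map with $f$ is $F(G\tr(f))$.
\end{rem}

\section{Representability}\label{sec:rep}

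In this section only, we assume that
\begin{equation}\label{eq:ss}
1+q^2+\dots+q^{2(i-1)}\ne0\qquad\text{for }1\le i\le e.
\end{equation}
This holds in every characteristic if $q$ is not a root of unity, and it always holds if $e=1$. It thus covers the hypotheses of \cite[6.13--6.16]{BK}. We use the theorem of Dipper and James \cite[Theorem 4.3]{DJ} that, under \eqref{eq:ss}, the Hecke algebra
\[\cH_e=k\cB_e\big/\big((T_i-q)(T_i+q^{-1})\ :\ 1\le i<e\big)\]
is semisimple. As in \cite{BK}, let $\cP^{\circ,d}_{q,e}$ be the variant of $\pde$ in which the domain is restricted to subquotients of the comodules $V_n\te$.

\begin{thm}\label{thm:rep}
Assume \eqref{eq:ss}, let $m\ge\max(de,1)$, and put $W=(V_m\te)^{\oplus d}$. Then $S(W,-;d)$ is a projective generator of $\pde$, and evaluation at $W$ is an equivalence from $\pde$ to the category of modules over $\Lambda=S(W,W;d)$. The same holds for $\cP^{\circ,d}_{q,e}$ with $W=V_m\te$.
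\end{thm}

\begin{proof}
Let $U$ be an $e$-Hecke pair over $A=A_q(n,n)$. A functional on the words of length $e$ in the $x_{ij}$ is a matrix acting on $V_n\te$, and it kills the relations exactly when it commutes with all $T_i$. So $A_e^*=\End_{\cH_e}(V_n\te)$. This algebra is semisimple and $V_n\te$ is a faithful module over it. Hence $U$ is a summand of $X=k^N\otimes V_n\te$ for some $N$, where $k^N$ is a trivial comodule. If $U$ is a subquotient of $V_n\te$, we can take $N=1$. By naturality of the braiding, $U\td$ is a $\cB_d$-summand of
\[X\td\cong(k^N)\td\otimes V_n^{\otimes de}.\]
Here $T_i$ acts on the first factor by the transposition $(i,i+1)$, and on the second by an element of $\cB_{de}$ which does not depend on $n$.

The standard basis of $X\td$ is indexed by pairs of words, one of length $d$ in $\{1,\dots,N\}$ and one of length $de$ in $\{1,\dots,n\}$. Let $X_{I,J}$ be spanned by the pairs whose sets of letters are exactly $I$ and $J$. By \eqref{eq:Rn}, the operator $R_n$ preserves the set of letters and depends only on their relative order. So $X\td=\bigoplus X_{I,J}$ as a $\cB_d$-module, and order-preserving relabelling shows that $X_{I,J}$ depends only on $|I|$ and $|J|$. A nonzero $X_{I,J}$ has $|I|\le\min(d,N)$ and $|J|\le de\le m$, so it also occurs in the corresponding decomposition of $W\td$. It follows that
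\[\Id_{U\td}=\sum_j g_jf_j\qquad\text{for some }f_j\in S(U,W;d),\ g_j\in S(W,U;d).\]

For any functor $F$, consider the natural map
\[S(W,U;d)\otimes_\Lambda F(W)\to F(U),\qquad h\otimes y\mapsto F(h)y.\]
It has the inverse $x\mapsto\sum_j g_j\otimes F(f_j)x$, because $\sum_jF(g_j)F(f_j)=\Id$ and
\[\sum_j g_j\otimes F(f_jh)y=\sum_j g_jf_jh\otimes y=h\otimes y.\]
Thus $M\mapsto S(W,-;d)\otimes_\Lambda M$ is quasi-inverse to evaluation at $W$. It takes the projective generator $\Lambda$ to $S(W,-;d)$.
\end{proof}

\begin{rem}
Theorems \ref{thm:braiding} and \ref{thm:composition} hold at all roots of unity. We do not address the question, raised in \cite[Section 8]{BK}, of whether $\pde$ has a projective generator when \eqref{eq:ss} fails.
\end{rem}

\end{document}
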